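\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Optimal weighted sampling of general operator orbits\\
with arbitrarily many generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We study weighted sampling of frames generated by finitely or countably
many orbits of an arbitrary bounded operator $A$. After a change of norm,
$A$ is a contraction whose powers tend strongly to zero. We construct one
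integer sampling design, independent of the generating vectors, that
approximates all frame operators to accuracy $\eps$ and has at most
$L\eps^{-2}(1+\Phi_A(R))$ times in $[0,R]$. Here $L$ is an absolute constant,
and the rate $\Phi_A$ is determined by the resolvent. It is comparable to
$\int_0^R\ell(t)\,dt$, where $\ell(t)$ is the length of the shadow cast on the
unit circle by the points $\lambda$ with $1-|\lambda|\le1/t$ at which
$(1-|\lambda|)\|(A-\lambda)^{-1}\|$ is large.

For every $A$, the optimal order among such designs with total weight
comparable to $R$ on $[0,R]$ is $\Phi_A(R)+\log R$. With no restriction on the
weights, the order $\Phi_A$ cannot be lowered if $A$ is normal, if its spectrum
has bounded radial gaps, or if $\Phi_A(qR)\ge2\Phi_A(R)$ for some $q$ and all
large $R$. For every $A$, such designs of density zero exist if and only if
$\|B(A)\|<1$ for some Blaschke product $B$. For normal operators we obtain the
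optimal rate for an arbitrary spectral set, with no geometric hypothesis.

\section{Introduction}

Throughout, Hilbert spaces are complex and separable, and $H\ne\{0\}$.
We write $\D$ for the open unit disk and $\T$ for its boundary. Arc length on
$\T$ is normalized to have total mass one and is denoted by $d\zeta$ or
$|\cdot|$. The letters $c$ and $L$ denote positive constants that may change
from line to line. They are absolute unless we say otherwise.

Let $A\in\mathcal B(H)$ and $C\in\mathcal B(H,Y)$. A sampling design is a
measure $\mu=\sum_{n\ge0}w_n\delta_n$ with $0\le w_n<\infty$. Put
\[
 S_C=\sum_{n\ge0}(A^n)^*C^*CA^n,\qquad
 S_{C,\mu}=\sum_{n\ge0}w_n(A^n)^*C^*CA^n,\qquad
 N_\mu(R)=\#\{n\le R:w_n>0\}.
\]
The system $(A,C)$ is observable if $aI\le S_C\le bI$ with
$0<a\le b<\infty$, and $\mu$ is admissible if $S_{C,\mu}$ satisfies bounds of the
same kind. When $Cx=(\langle x,f_j\rangle)_j$, these conditions say that the
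vectors $(A^*)^nf_j$, respectively $\sqrt{w_n}(A^*)^nf_j$, form a frame.
Such frames are the subject of dynamical sampling \cite{ACMT,Survey}.
They can be very redundant \cite{CHPS,KM}, and one wants to know how many of
the observation times are really needed.

Wu \cite{Wu} posed this question for weighted designs. For one orbit of a
positive operator he showed that the answer is governed by the eigenvalue
count, with sharp coefficient one. Krishtal and Wu \cite{KW} then attained
this count with a Riesz basis. For countably many orbits of a positive
operator, the optimal order is the number of nonempty dyadic spectral bands
\cite[Theorem~4.5]{Wu}. The same upper bound holds for normal operators whose
spectrum occupies boundedly many short arcs in each band
\cite[Theorem~6.1]{Wu}. On the other hand, one normal operator can require
about $\log R$ times for one generating family and about $R$ times for
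another \cite[Proposition~6.5]{Wu}. Designs common to all normal systems with
a prescribed spectral set were studied in \cite{WuU}. Their optimal order was
expressed there through covering numbers of the bands, under a radial density
assumption and a regularity assumption on these numbers. An example in
\cite{KW} shows that counting band by band can give the wrong order.

These results leave two questions. What is the correct rate for an arbitrary
spectral set? What can be said when $A$ is not normal and there are infinitely
many generators? General sparsification theorems \cite{BSS,Bownik,FS} do not
answer them, since the summands of $S_C$ need not have finite trace. Nor can
traces be replaced by operator norms in a general sum. Let $J$ run over the
$m$-element subsets of $\{1,\ldots,2m\}$, and let $Q_n$ be the diagonal matrix
with entries $m^{-1}\mathbf 1_J(n)$. Then $\sum Q_n=I$ and $\sum\|Q_n\|=2$, but
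every sum of $m$ of the $Q_n$ is singular. We show that this phenomenon
disappears for orbits once the norms are maximized over all observation
operators, and we compute the resulting rate.

To state the results, call $A$ a \emph{stable contraction} if $\|A\|\le1$ and
$A^nx\to0$ for every $x$. Every observable system has this form in an
equivalent norm (Lemma~\ref{lem:renorm}). We call $\mu$ an
\emph{$\eps$-design for $A$} if
\[
 \|S_{C,\mu}-S_C\|\le\eps\|S_C\|
 \quad\text{for every $Y$ and every $C\in\mathcal B(H,Y)$ with $S_C$ bounded.}
\]
Such a design preserves every orbit frame of $A$ with condition number less
than $1/\eps$. Define
\[
 \gamma_n=\sup\{\|CA^n\|^2:\|S_C\|\le1\},\qquad
 \Phi_A(R)=\sum_{0\le n\le R}\gamma_n .
\]
The sequence $(\gamma_n)$ is nonincreasing and bounded by one.

For $\lambda\in\D$, let $I_\lambda$ be the open arc of length $1-|\lambda|$
centered at $\lambda/|\lambda|$, with $I_0=\T$. For $\Omega\subset\D$ and $t,R>0$, put
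\[
 E_\Omega(t)=\bigcup_{\lambda\in\Omega,\ 1-|\lambda|\le1/t}I_\lambda,\qquad
 \ell_\Omega(t)=|E_\Omega(t)|,\qquad
 \Psi_\Omega(R)=\int_0^R\ell_\Omega(t)\,dt .
\]
We call $E_\Omega(t)$ the shadow of $\Omega$ at scale $t$. The relevant set is
\[
 \Omega_\delta=\Omega_\delta(A)=
 \{\lambda\in\D:(1-|\lambda|)\|(A^*-\lambda)^{-1}\|>1/\delta\},
\]
where the norm is infinite on the spectrum. Using $A$ instead of $A^*$ gives
the mirror image, whose shadows have the same length. Sets of this kind come
from the theory of invariant subspaces \cite{Apostol,AM}.

Our first main result, Theorem~\ref{thm:main}, applies to every stable
contraction. For all sufficiently small $\delta$ it gives
\[
 1+\Phi_A(R)\asymp1+\Psi_{\Omega_\delta}(R),
\]
and for each $0<\eps<1$ it provides an $\eps$-design with
$N_\mu(R)\le L\eps^{-2}(1+\Phi_A(R))$. In particular, every observable system can
be sampled with
$O\bigl(\int_\T\min\{R,\|(\zeta-A)^{-1}\|\}\,d\zeta\bigr)$ times in $[0,R]$
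(Corollary~\ref{cor:boundary}). This is $O(\log R)$ for Ritt operators and
$o(R)$ whenever $|\sigma(A)\cap\T|=0$.

Our second main result concerns optimality; here $\eps<1/2$.
For every $A$, the optimal order among $\eps$-designs with
$\mu([0,R])\asymp R$ is $\Phi_A(R)+\log R$. If the spectrum has bounded radial
gaps, this mass condition is automatic, and every $\eps$-design satisfies
$N_\mu(R)\ge c_\mu\Phi_A(R)$ for large $R$ (Theorem~\ref{thm:mass}).
If $\Phi_A(qR)\ge2\Phi_A(R)$ for some $q$ and all large $R$, then no $\eps$-design
has $N_\mu=o(\Phi_A)$, whatever the spectrum (Theorem~\ref{thm:power}).
This yields an unconditional characterization of the operators that admit
$\eps$-designs of density zero (Corollary~\ref{cor:dichotomy}).

For normal operators no hypothesis is needed. The rate is
$\Psi_{\sigma(A)\cap\D}$, and there is one nearly tight orbit frame of $A$ for
which no admissible design has a smaller order (Theorem~\ref{thm:normal}).
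Our estimates concern orders of growth. They do not recover the sharp
coefficients of \cite{Wu,KW}, and one nonnormal case of the lower bound remains
open.

As in \cite{WuU}, the construction represents all observations by one family
of scalar functions and then sparsifies that family. Here the family is built
from a single bounded analytic function $\varphi$ with $\|\varphi(A^*)\|\le1/2$.
The main work is to find such a function whose cost is optimal at all time
scales at once, and to construct observation operators that match this cost.

Section~\ref{sec:model} fixes the functional model.
Section~\ref{sec:construction} constructs the designs, and
Section~\ref{sec:rate} identifies their rate.
Section~\ref{sec:lower} proves the lower bounds.
Section~\ref{sec:normal} treats normal operators, and
Section~\ref{sec:question} states the remaining question.

\section{Operator orbits and the functional model}\label{sec:model}

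We begin with the reduction to stable contractions; compare
\cite[Lemma~2.1]{Wu}.

\begin{lem}\label{lem:renorm}
Let $(A,C)$ be observable and put $S=S_C$. Then $\widetilde A=S^{1/2}AS^{-1/2}$ is
a stable contraction. If $\mu$ is an $\eps$-design for $\widetilde A$, then
$(1-\eps)S\le S_{C,\mu}\le(1+\eps)S$.
\end{lem}

\begin{proof}
The quantity $\langle SA^Nx,A^Nx\rangle=\sum_{n\ge N}\|CA^nx\|^2$ decreases to
zero, which gives the first assertion. For the second, apply the definition
to the system $(\widetilde A,CS^{-1/2})$, whose frame operator is $I$.
\end{proof}

From now on, $A$ is a stable contraction unless stated otherwise. Put
$C_0=(I-A^*A)^{1/2}$ and $Y_0=\overline{C_0H}$. Then $S_{C_0}=I$. Let
$M_\varphi$ denote multiplication by $\varphi$ on a Hardy space, and let $Z=M_z$.
We use the following facts from \cite[Chapter~VI]{SNF}; see \cite{CMS} for
their use in dynamical sampling. The map $x\mapsto\sum_nC_0A^nx\,z^n$ identifies
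$H$ with
\[
 K=H^2(Y_0)\ominus\Theta H^2(Y_1),
\]
where $\Theta$ is the characteristic function of $A^*$, an inner function with
values in $\mathcal B(Y_1,Y_0)$. If $P$ is the projection onto $K$, then
$A=Z^*|_K$, $\varphi(A^*)=PM_\varphi|_K$ and $\varphi(A^*)^*=M_\varphi^*|_K$ for
$\varphi\in H^\infty$. Write
\[
 b_\lambda(z)=\frac{z-\lambda}{1-\overline\lambda z},\qquad
 k_\lambda(z)=\frac{\sqrt{1-|\lambda|^2}}{1-\overline\lambda z},\qquad\lambda\in\D .
\]
The operators $A^*-\lambda$ and $\Theta(\lambda)$ are invertible for the same
$\lambda\in\D$, and
\begin{equation}\label{eq:resolvent}
 (1-|\lambda|)\|(A^*-\lambda)^{-1}\|\le\|b_\lambda(A^*)^{-1}\|
 =\|\Theta(\lambda)^{-1}\|\le1+2(1-|\lambda|)\|(A^*-\lambda)^{-1}\| .
\end{equation}
Every $x\in H^2(Y)$ has an orthogonal decomposition
\begin{equation}\label{eq:split}
 x=k_\lambda v+b_\lambda M_{b_\lambda}^*x,\qquad v\in Y,\quad\|v\|\le\|x\| .
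\end{equation}

For a design $\mu$, put $\|x\|_\mu^2=\sum_nw_n\|\widehat x(n)\|^2$. If $\mu$ is an
$\eps$-design for $A$ with $\eps<1$, then
\begin{equation}\label{eq:basic}
 (1-\eps)\|x\|^2\le\|x\|_\mu^2\le(1+\eps)\|x\|^2\quad(x\in K),
 \qquad w_n\gamma_n\le2\quad(n\ge0).
\end{equation}
The first statement is the case $C=C_0$. The second follows from
$w_n\|CA^n\|^2\le\|S_{C,\mu}\|$.

Let $\mathcal U$ be the closed unit ball of $H^\infty$, and let $\Pi_R$ be the
projection of $H^2$ onto the polynomials of degree at most $R$.
For $\varphi\in\mathcal U$, put $D_\varphi=I-M_\varphi M_\varphi^*$ and define the cost
\[
 \tau_\varphi(R)=\tr(\Pi_RD_\varphi\Pi_R)
 =\sum_{0\le n\le R}\Bigl(1-\sum_{k\le n}|\widehat\varphi(k)|^2\Bigr).
\]
It is continuous under locally uniform convergence of $\varphi$, and it is
$o(R)$ if $\varphi$ is inner.

\begin{lem}\label{lem:cost}
For $\varphi,\psi\in\mathcal U$ and $a\in\D$,
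\[
 \tr(\Pi_RM_\psi D_\varphi M_\psi^*\Pi_R)\le\tau_\varphi(R),\qquad
 \tau_{\varphi\psi}\le\tau_\varphi+\tau_\psi,\qquad
 \tau_{b_a}(R)=1-|a|^{2\lfloor R\rfloor+2}.
\]
\end{lem}

\begin{proof}
The first inequality holds because $M_\psi^*\Pi_R=\Pi_RM_\psi^*\Pi_R$ is a
contraction. The second follows from it and from
$D_{\varphi\psi}=D_\psi+M_\psi D_\varphi M_\psi^*$. Finally, $D_{b_a}$ is the
projection onto $\mathbb Ck_a$.
\end{proof}

\section{Construction of sampling designs}\label{sec:construction}

\subsection{Designs from bounded analytic functions}

We use the following theorem of Kyng, Luh and Song \cite{KLS}, which builds on
the solution of the Kadison--Singer problem \cite{MSS}. Let
$v_0,\ldots,v_N$ be vectors in a finite dimensional space, and let
$\xi_0,\ldots,\xi_N$ be independent finitely supported scalar random variables.
Then some outcome satisfies
\begin{equation}\label{eq:KLS}
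 \Bigl\|\sum_n(\xi_n-\E\xi_n)v_nv_n^*\Bigr\|
 \le4\Bigl\|\sum_n\operatorname{Var}(\xi_n)(v_nv_n^*)^2\Bigr\|^{1/2}.
\end{equation}
The next lemma is close to the discretization theorems in \cite{FS,Bownik}.
We prove it because we need a count on every initial interval.

\begin{lem}\label{lem:sparse}
Let $(u_n)_{n\ge0}$ be a Bessel sequence with bound one, and let $0<\eps<1$.
There is a design $\mu$ with
\[
 \Bigl\|\sum_n(w_n-1)u_nu_n^*\Bigr\|\le\eps,\qquad
 N_\mu(R)\le640\,\eps^{-2}\Bigl(2+\sum_{n\le R}\|u_n\|^2\Bigr)\quad(R\ge0).
\]
\end{lem}

\begin{proof}
Let $(x_k)_{k\ge1}$ be dense in the unit ball. The numbers
$c_n=2^{-n}+\sum_k2^{-k}|\langle x_k,u_n\rangle|^2$ are summable. Hence there are
$a_n>0$ with $\sum a_n=1$ and $c_n/a_n\to0$. Put $d_n=\|u_n\|^2+a_n\le2$ and
$i(n)=\lfloor d_0+\cdots+d_n\rfloor$. On each level set of $i$, the $d_n$ have sum
at most $3$. At most $2+\sum_{n\le R}\|u_n\|^2$ level sets meet $[0,R]$.

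With $(e_i)$ the standard basis of $\ell^2$, put
$v_n=u_n\oplus\sqrt{d_n}\,e_{i(n)}\oplus\sqrt{a_n}$. These vectors have Bessel
bound $1+3+1=5$, and $\|v_n\|^2=2d_n$. Let $\eta=\eps^2/160$ and
$q_n=\min\{1,d_n/\eta\}$. Let $\xi_n$ equal $1/q_n$ with probability $q_n$ and zero
otherwise. Then $\operatorname{Var}(\xi_n)(v_nv_n^*)^2\le2\eta\,v_nv_n^*$. By
\eqref{eq:KLS}, for each $N$ there are $w_n^{(N)}\in\{0,1/q_n\}$ with
\[
 \Bigl\|\sum_{n\le N}(w_n^{(N)}-1)v_nv_n^*\Bigr\|\le4\sqrt{10\eta}=\eps .
\]
Testing on $e_i$ gives $\sum_{i(n)=i}w_n^{(N)}d_n\le4$. A nonzero term in this sum
is at least $\eta$, so each level set carries at most $4/\eta$ nonzero weights.
Testing on the last summand gives $\sum_{n\le N}w_n^{(N)}a_n\le2$.

Pass to a subsequence along which $w_n^{(N)}\to w_n$ for all $n$. The counting
bound is inherited. For each $k$,
\[
 \sum_{M<n\le N}w_n^{(N)}|\langle x_k,u_n\rangle|^2\le2^{k+1}\sup_{n>M}c_n/a_n,
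\]
which tends to zero as $M\to\infty$, uniformly in $N$. Therefore
$\bigl|\sum_n(w_n-1)|\langle x_k,u_n\rangle|^2\bigr|\le\eps\|x_k\|^2$. By Fatou's lemma,
$(\sqrt{w_n}u_n)$ is a Bessel sequence, so the estimate extends to all vectors.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\varphi\in\mathcal U$ and $0<\eps<1$. There is a design $\mu$, depending only
on $\varphi$ and $\eps$, such that $N_\mu(R)\le L\eps^{-2}(1+\tau_\varphi(R))$ for
$R\ge0$ and such that the following holds. If $A$ is a stable contraction with
$\|\varphi(A^*)\|\le1/2$, then $\mu$ is an $\eps$-design for $A$, and
$\Phi_A\le4\tau_\varphi$.
\end{prop}

\begin{proof}
Write $M=M_\varphi$ and $D=D_\varphi$, so that
\begin{equation}\label{eq:telescope}
 \sum_{k<N}M^kDM^{*k}=I-M^NM^{*N}.
\end{equation}
In the orthogonal sum of countably many copies of $H^2$, define
$u_n=(2^{-k/2}D^{1/2}M^{*k}z^n)_{k\ge0}$. By \eqref{eq:telescope}, $(u_n)$ has
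Bessel bound one. By Lemma~\ref{lem:cost},
$\sum_{n\le R}\|u_n\|^2\le2\tau_\varphi(R)$. Let $\mu$ be given by
Lemma~\ref{lem:sparse} with $\eps/2$ in place of $\eps$.

Suppose that $\|S_C\|\le1$, and put $\mathcal Ox=\sum_nCA^nx\,z^n\in H^2(Y)$. Since
$\mathcal OA=Z^*\mathcal O$, we have $M^*\mathcal O=\mathcal O\varphi(A^*)^*$. Let
$y_i\in H^2$ be the coordinates of $\mathcal Ox$ in an orthonormal basis of $Y$.
Then $\sum_i\|M^{*k}y_i\|^2\le4^{-k}\|x\|^2$. Hence the vectors
$h_i=(2^{k/2}D^{1/2}M^{*k}y_i)_{k\ge0}$ satisfy $\sum_i\|h_i\|^2\le2\|x\|^2$, and
\eqref{eq:telescope} gives $\widehat y_i(n)=\langle h_i,u_n\rangle$. Thus
\[
 \|CA^nx\|^2=\sum_i|\langle h_i,u_n\rangle|^2 .
\]
This yields both $\gamma_n\le2\|u_n\|^2$ and
$|\langle(S_{C,\mu}-S_C)x,x\rangle|\le\eps\|x\|^2$.
\end{proof}

\subsection{Shadows and the resolvent}

We first find an inexpensive function that is small on a given set. The
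points are examined starting from the circle, so that the zeros already
chosen near $\T$ also serve the points farther inside.

\begin{lem}\label{lem:shadow}
For every $\Omega\subset\D$ there is $\varphi\in\mathcal U$ with $|\varphi|\le1/2$ on
$\Omega$ and $\tau_\varphi(R)\le L\Psi_\Omega(R)$ for $R\ge1$. If
$\ell_\Omega(t)\to0$, then $\varphi$ can be taken to be a Blaschke product with
simple zeros $a\in\overline\Omega\cap\D$, at mutual pseudohyperbolic distance at
least $1/2$, such that $\sum(1-|a|)\delta_a$ is a Carleson measure.
\end{lem}

\begin{proof}
Suppose first that $\Omega$ is finite, and list it in order of nonincreasing
modulus. Select a point $\lambda$ if the product of $|b_a(\lambda)|$ over the
previously selected points $a$ exceeds $1/2$. The Blaschke product $B$ of all
selected points satisfies $|B|\le1/2$ on $\Omega$, and the selected points are at
pseudohyperbolic distance greater than $1/2$ from each other.

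If $\lambda$ is selected, then $\sum(1-|b_a(\lambda)|^2)\le\log4$, the sum being
over the earlier selected points. For such a point with
$I_a\cap I_\lambda\ne\varnothing$, we have $|1-\overline a\lambda|\le L(1-|\lambda|)$, so
\[
 1-|b_a(\lambda)|^2=\frac{(1-|a|^2)(1-|\lambda|^2)}{|1-\overline a\lambda|^2}
 \ge c\,\frac{|I_a|}{|I_\lambda|}.
\]
The earlier selected arcs meeting $I_\lambda$ therefore have total length at
most $L|I_\lambda|$. Let $\mathcal F$ be any set of selected points. Go through
$\mathcal F$ in reverse order, and keep an arc whenever it misses those already
kept. Every arc that is not kept meets a kept arc which comes later in the
original order. Hence
\begin{equation}\label{eq:packing}
 \sum_{a\in\mathcal F}|I_a|\le L\Bigl|\bigcup_{a\in\mathcal F}I_a\Bigr| .
\end{equation}
In particular, $\sum(1-|a|)\delta_a$ has Carleson norm at most $L$, and
$\sum_{1-|a|\le1/t}(1-|a|)\le L\ell_\Omega(t)$. By Lemma~\ref{lem:cost}, for $R\ge1$,
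\[
 \tau_B(R)\le4\sum_a\min\{1,R(1-|a|)\}
 =4\int_0^R\sum_{1-|a|\le1/t}(1-|a|)\,dt\le L\Psi_\Omega(R).
\]

For general $\Omega$, apply this construction to an increasing sequence of
finite subsets with dense union. Let $\varphi$ be a locally uniform limit of a
subsequence of the resulting products. Their zero sets are uniformly
separated, so we may assume that they converge on compact subsets of $\D$.
If $\ell_\Omega(t)\to0$, the tails of their Blaschke sums are uniformly small.
Then $\varphi$ is the Blaschke product of the limiting zero set, up to a
unimodular constant.
\end{proof}

To pass from smallness on $\Omega_\delta$ to smallness of the operator, we use
Carleson's construction from the proof of the corona theorem \cite{Carleson},
in the form of \cite[Theorem~VIII.5.1]{Garnett}. There is an absolute constant
$\eta_0>0$ with the following property. For each $f\in\mathcal U$ there is
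$\psi\in C^\infty(\D)$ with $0\le\psi\le1$ such that $\psi=1$ where $|f|\ge1/2$,
$\psi=0$ where $|f|<\eta_0$, and $|\overline\partial\psi|\,dx\,dy$ is a Carleson
measure of norm at most $L$. Its use to estimate functions of scalar model
operators is classical; see \cite{Nikolski}. Infinite multiplicity causes no
difficulty below, because the cutoff is built from a scalar function.

\begin{lem}\label{lem:calculus}
Let $0<\delta\le1/2$, and let $\varphi\in\mathcal U$ satisfy $|\varphi|\le1/2$ on
$\Omega_\delta(A)$. Then $\|\varphi(A^*)^m\|\le1/2$ for every integer
$m\ge L\log(1/\delta)$.
\end{lem}

\begin{proof}
Fix an integer $p$ with $2^{-p}<\eta_0$, put $f=\varphi^p$, and take $\psi$ as
above. The support of $\psi$ in $\D$ lies in $\{|f|\ge\eta_0\}$ and so misses
$\Omega_\delta$. By \eqref{eq:resolvent}, $\Theta^{-1}$ is holomorphic near this
support and has norm at most $3/\delta$ on it.

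Let $x,y\in K$ be unit vectors and let $k\ge1$. The function
$u=\psi f^k\Theta^{-1}x$, extended by zero, is smooth in $\D$. Its $L^2$ norms on
the circles $|z|=\rho$ are at most $3/\delta$, and
\[
 f^kx=(1-\psi)f^kx+\Theta u,\qquad
 \overline\partial u=f^k\Theta^{-1}x\,\overline\partial\psi .
\]
Wherever $\psi\ne1$ or $\overline\partial\psi\ne0$, we have $|f|\le1/2$. Hence
\[
 |\langle f(A^*)^kx,y\rangle|\le2^{-k}+\limsup_{\rho\uparrow1}
 \Bigl|\int_\T\langle u(\rho\zeta),\Theta(\rho\zeta)^*y(\zeta)\rangle\,d\zeta\Bigr| .
\]
Since $y\in K$, we have $\Theta(\zeta)^*y(\zeta)=\sum_{j\ge1}g_j\overline\zeta^{\,j}$
with $\sum\|g_j\|^2\le1$. Put $g(z)=\sum_{j\ge1}g_j\overline z^{\,j}$. Both
$\Theta(\rho\zeta)^*y(\zeta)$ and $g(\rho\zeta)$ converge in $L^2$ to
$\Theta(\zeta)^*y(\zeta)$, so we may replace the former by the latter. The
function $g(z)/\overline z$ is antiholomorphic, and Green's formula gives
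\[
 \int_\T\langle u(\rho\zeta),g(\rho\zeta)\rangle\,d\zeta
 =\frac1\pi\iint_{|z|<\rho}\langle\overline\partial u(z),g(z)/\overline z\rangle\,dx\,dy .
\]
The modulus of the right side is at most
\[
 \frac{2^{-k}}{\delta}\iint_\D\|x(z)\|\,\|g(z)/\overline z\|\,
 |\overline\partial\psi(z)|\,dx\,dy\le\frac{L2^{-k}}\delta .
\]
Here we used Cauchy--Schwarz and the Carleson embedding theorem, applied in
each coordinate. Thus $\|\varphi(A^*)^{pk}\|\le L\delta^{-1}2^{-k}$. Since
$\varphi(A^*)$ is a contraction, the lemma follows.
\end{proof}

\section{The sampling rate of an operator}\label{sec:rate}

We now show that the shadow of $\Omega_\delta$ is detected by a scalar
observation. We add approximate eigenvectors with random signs and make the
sum bounded by multiplying it by an outer function. This kind of analytic
truncation is familiar from the Banach space theory of $H^\infty$
\cite{Bourgain}.

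\begin{lem}\label{lem:sensor}
There is an absolute constant $0<\delta_0\le1/40$ such that, with
$\Omega=\Omega_{\delta_0}(A)$,
\[
 \gamma_n\ge c\,\ell_\Omega(t)\qquad\text{for }t\ge2\text{ and }0\le n\le t .
\]
\end{lem}

\begin{proof}
Let $\delta\le1/40$ and $\Omega=\Omega_\delta$, and assume that $\ell_\Omega(t)>0$.
Write $s_\lambda=1-|\lambda|$. By the Vitali covering lemma, there is a finite set
$\Lambda\subset\Omega$ with $s_\lambda\le1/t$, disjoint arcs $I_\lambda$, and
$s:=\sum_\Lambda s_\lambda\ge\ell_\Omega(t)/6$. By \eqref{eq:resolvent}, each
$\lambda\in\Lambda$ has a unit vector $x_\lambda\in K$ with
\[
 \|b_\lambda(A^*)^*x_\lambda\|\le\delta\qquad\text{or}\qquad
 \|b_\lambda(A^*)x_\lambda\|\le\delta .
\]
Write $z^n=\lambda^n+b_\lambda g$ with $\|g\|_\infty\le2$. In either case,
\begin{equation}\label{eq:survive}
 \|A^{*n}x_\lambda\|\ge|\langle A^{*n}x_\lambda,x_\lambda\rangle|
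 \ge|\lambda|^n-2\delta\ge1/5 .
\end{equation}

We also have a decomposition in $L^2(\T;Y_0)$,
\begin{equation}\label{eq:profile}
 x_\lambda=p_\lambda+e_\lambda,\qquad
 \|p_\lambda(\zeta)\|\le|k_\lambda(\zeta)|,\qquad\|e_\lambda\|_2\le\delta .
\end{equation}
In the first case this is \eqref{eq:split}. In the second, write
$b_\lambda x_\lambda=\Theta u+b_\lambda(A^*)x_\lambda$ with
$u=M_\Theta^*(b_\lambda x_\lambda)$. Since $M_{b_\lambda}^*u=M_\Theta^*x_\lambda=0$, we
have $u=k_\lambda v$ with $\|v\|\le1$. Take $p_\lambda=\overline{b_\lambda}\Theta u$.

With independent random signs $\xi_\lambda$, put
$y=\sum\xi_\lambda\sqrt{s_\lambda}\,x_\lambda\in K$, and write $y=p+e$ according to
\eqref{eq:profile}. Then
\[
 \E\|y\|_2^2=s,\qquad \E\|A^{*n}y\|^2\ge s/25,\qquad \E\|e\|_2^2\le\delta^2s,
\]
and
\[
 \E\|p\|_4^4\le3\int_\T\Bigl(\sum_\lambda s_\lambda|k_\lambda|^2\Bigr)^2d\zeta\le Ls .
\]
To see the last inequality, let $h\ge0$, and let $h^*$ be its Hardy--Littlewood
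maximal function. Since $|k_\lambda|^2$ is the Poisson kernel and the arcs are
disjoint,
$\sum_\lambda s_\lambda\int h|k_\lambda|^2\le L\int_{\bigcup I_\lambda}h^*
\le L\sqrt s\,\|h\|_2$.

For $M>1$, let $G$ be the outer function with $G(0)>0$ and
$|G(\zeta)|=\min\{1,M/\|y(\zeta)\|\}$. Then $\psi=Gy$ is bounded by $M$, and
\[
 \|1-G\|_2^2\le2(1-G(0))\le2\int_\T\log^+\frac{\|y(\zeta)\|}M\,d\zeta
 \le\frac{\|y\|_2^2}{M^2}.
\]
As $|1-G|\le2$, we obtain
$\|(1-G)p\|_2^2\le2\|1-G\|_2\|p\|_4^2\le2M^{-1}\|y\|_2\|p\|_4^2$. Consequently,
\[
 \E\|y-\psi\|_2^2\le2\E\|(1-G)p\|_2^2+8\E\|e\|_2^2\le L(M^{-1}+\delta^2)s .
\]
Fix absolute values of $M$ and $\delta=\delta_0$ for which this is at most
$s/100$. Since $\|P(z^n\psi)\|\ge\|A^{*n}y\|-\|y-\psi\|_2$, some choice of signs
gives $\|P(z^n\psi)\|\ge\sqrt s/10$.

Define $Cx=M^{-1}\langle x,\psi\rangle$ on $K$. The numbers
$CA^jx=M^{-1}\langle x,z^j\psi\rangle$ are Fourier coefficients of
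$M^{-1}\langle x(\zeta),\psi(\zeta)\rangle$, so $\|S_C\|\le1$. Finally,
$\|CA^n\|^2=M^{-2}\|P(z^n\psi)\|^2\ge s/(100M^2)$.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a stable contraction, $0<\delta\le\delta_0$, and $0<\eps<1$.
\begin{enumerate}[(i)]
\item For every $R\ge1$,
\[
 c\,\Psi_{\Omega_\delta}(R)-1\le\Phi_A(R)\le L\log(1/\delta)\,\Psi_{\Omega_\delta}(R).
\]
\item There is an $\eps$-design for $A$ with
$N_\mu(R)\le L\eps^{-2}(1+\Phi_A(R))$ for every $R\ge0$.
\item For every $\Omega\subset\D$ there is one design $\mu$ with
$N_\mu(R)\le L\eps^{-2}\log(1/\delta)(1+\Psi_\Omega(R))$ that is an $\eps$-design for
all stable contractions $A'$ with $\Omega_\delta(A')\subset\Omega$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\varphi$ from Lemma~\ref{lem:shadow} for the set $\Omega$, and let
$m=\lceil L\log(1/\delta)\rceil$ be as in Lemma~\ref{lem:calculus}. Then
$\|\varphi^m(A'^*)\|\le1/2$ for every $A'$ in (iii), and
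$\tau_{\varphi^m}(R)\le Lm\Psi_\Omega(R)$ for $R\ge1$.
Proposition~\ref{prop:transfer} gives (iii). With $\Omega=\Omega_\delta$, it also
gives the upper bound in (i). By Lemma~\ref{lem:sensor} and the inclusion
$\Omega_\delta\subset\Omega_{\delta_0}$,
\[
 \Psi_{\Omega_\delta}(R)\le2+L\int_0^R\gamma_{\lfloor t\rfloor}\,dt\le2+L\Phi_A(R),
\]
which completes (i). Part (ii) follows from (i) and (iii) with $\delta=\delta_0$.
\end{proof}

Thus the order of $1+\Psi_{\Omega_\delta}$ does not depend on $\delta\le\delta_0$.
The similarity in Lemma~\ref{lem:renorm} changes resolvent norms by a factor of
at most $\sqrt{b/a}$. The rate of an observable system may therefore be computed
in the original norm, using any $\delta\le\delta_0\sqrt{a/b}$.

\begin{cor}\label{cor:boundary}
Let $(A,C)$ be any observable system, with frame bounds $a,b$. For every
$0<\eps<1$ there is a design with
$(1-\eps)S_C\le S_{C,\mu}\le(1+\eps)S_C$ and
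\[
 N_\mu(R)\le L\eps^{-2}\Bigl(1+\sqrt{b/a}
 \int_\T\min\{R,\|(\zeta-A)^{-1}\|\}\,d\zeta\Bigr),\qquad R\ge0 .
\]
In particular, $N_\mu(R)=o(R)$ if $|\sigma(A)\cap\T|=0$. If
$\|(\zeta-A)^{-1}\|=O(|\zeta-1|^{-\alpha})$ on $\T\setminus\{1\}$, then
$N_\mu(R)=O(\log R)$ for $\alpha=1$, and $N_\mu(R)=O(R^{1-1/\alpha})$ for $\alpha>1$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:renorm}, it suffices to bound $\Psi_\Omega$ for a stable
contraction and $\Omega=\Omega_{\delta_0}$. The function
$z\mapsto\|(A^*-z)^{-1}\|^{-1}$ is Lipschitz with constant one, and
$|\zeta-\lambda|\le(1+\pi)(1-|\lambda|)$ for $\zeta\in I_\lambda$. Hence
$\|(A^*-\zeta)^{-1}\|\ge t/6$ on $E_\Omega(t)$. Integration in $t$ gives
$\Psi_\Omega(R)\le6\int_\T\min\{R,\|(\zeta-A)^{-1}\|\}\,d\zeta$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\section{Lower bounds for the counting function}\label{sec:lower}

For a design $\mu$, put
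\[
 W(R)=\mu([0,R]),\qquad \chi(\rho)=(1-\rho^2)\sum_{n\ge0}w_n\rho^{2n}\quad(0\le\rho<1).
\]
Thus $\chi(|\lambda|)=\|k_\lambda\|_\mu^2$. If $W(R)=o(R)$, then $\chi(\rho)\to0$ as
$\rho\uparrow1$. We say that a set $\Omega\subset\D$ has \emph{bounded radial gaps}
if, for some $\eta>0$ and all small $y>0$, it contains a point $\lambda$ with
$\eta y\le1-|\lambda|\le y$.

\subsection{The mass of a design}

The following test is a nonnormal version of \cite[Lemma~4.4]{Wu}. The weights
may be unbounded, so the late part of the orbit of an approximate eigenvector
need not be negligible. We remove it by pairing two different approximate
eigenvectors.

\begin{lem}\label{lem:test}
If $\mu$ is an $\eps$-design for $A$, then $|\chi(|\lambda|)-1|\le2\eps$ for every
$\lambda\in\sigma(A^*)\cap\D$.
\end{lem}

\begin{proof}
If $A^*f=\lambda f$ with $\|f\|=1$, take $Cx=\sqrt{1-|\lambda|^2}\langle x,f\rangle$.
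Then $S_C=ff^*$ and $S_{C,\mu}=\chi(|\lambda|)S_C$, and we are done.

Otherwise $b_\lambda(A^*)$ is injective and not invertible, so its adjoint is not
bounded below. By \eqref{eq:split}, there are unit vectors
$x_j=k_\lambda v_j+e_j\in K$ with $\|e_j\|\to0$ and $\|v_j\|\to1$. We may assume that
$v_j\rightharpoonup v$. If $v\ne0$, then $k_\lambda v\in K$, and it suffices to use
$C=C_0$.

Suppose that $v=0$, and put $y_{jl}(z)=\langle x_j(z),v_l\rangle$. These scalar
functions are uniformly bounded in both norms $\|\cdot\|$ and $\|\cdot\|_\mu$. The
operator $Cx=\langle x(0),v_j+v_l\rangle$ satisfies $\|S_C\|\le\|v_j+v_l\|^2$.
Evaluating $S_{C,\mu}-S_C$ on the pair $x_j,x_l$ gives
\[
 \bigl|\langle y_{jj}+y_{jl},\,y_{lj}+y_{ll}\rangle_\mu
 -\langle y_{jj}+y_{jl},\,y_{lj}+y_{ll}\rangle\bigr|\le\eps\|v_j+v_l\|^2 .
\]
Fix $j$ and let $l\to\infty$. By dominated convergence, $y_{jl}\to0$ in both
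norms. Also $y_{lj}+y_{ll}\to k_\lambda$ coefficientwise, and hence weakly for both
inner products. Therefore
$|\langle y_{jj},k_\lambda\rangle_\mu-\langle y_{jj},k_\lambda\rangle|\le2\eps$.
Letting $j\to\infty$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:tauber}
Suppose that $0<\alpha\le\chi(|\lambda|)\le\beta<\infty$ for all $\lambda$ in a set
with bounded radial gaps. Then $W(R)\asymp R$ for large $R$.
\end{lem}

\begin{proof}
Let $R$ be a large integer. A radius $\rho=|\lambda|$ with
$\eta/R\le1-\rho\le1/R$ gives $W(R)\le\beta\rho^{-2R}/(1-\rho^2)\le16\beta R/\eta$.
Now fix $Q>1$ and choose $\eta Q/R\le1-\rho\le Q/R$. Then
\[
 \alpha\le\chi(\rho)=(1-\rho^2)^2\sum_{n\ge0}W(n)\rho^{2n}
 \le\frac{2Q}RW(R)+\frac{16\beta}\eta(1+2Q)e^{-2\eta Q}.
\]
For large $Q$, the last term is less than $\alpha/2$.
\end{proof}

\begin{thm}\label{thm:mass}
Let $A$ be a stable contraction and let $0<\eps<1/2$.
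\begin{enumerate}[(i)]
\item There is an $\eps$-design for $A$ with $W(R)\asymp R$ and
$N_\mu(R)=O(\Phi_A(R)+\log R)$. Conversely, every $\eps$-design with $W(R)\asymp R$
satisfies $N_\mu(R)\ge c_\mu(\Phi_A(R)+\log R)$ for large $R$.
\item If $\sigma(A)\cap\D$ has bounded radial gaps, then every $\eps$-design for $A$
satisfies $W(R)\asymp R$ and $N_\mu(R)\ge c_\mu\Phi_A(R)$ for large $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varphi^m$ be the function used for Theorem~\ref{thm:main}(ii). Let
$\varphi_+$ be given by Lemma~\ref{lem:shadow} for the set $[0,1)$, for which
$\Psi_{[0,1)}(R)=1+\log R$ when $R\ge1$. Apply Proposition~\ref{prop:transfer} to
$\varphi^m\varphi_+$. The resulting design has the required count. It is an
$\eps$-design for $A$ and for every scalar operator $\rho\in[0,1)$. Hence
$|\chi(\rho)-1|\le\eps$, and Lemma~\ref{lem:tauber} gives $W(R)\asymp R$.

Conversely, let $\mu$ be an $\eps$-design with $W(R)\asymp R$. By \eqref{eq:basic}
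and summation by parts against the nonincreasing sequence $(\gamma_n)$,
\[
 2N_\mu(R)\ge\sum_{n\le R}w_n\gamma_n\ge c_\mu\Phi_A(R)-L_\mu .
\]
For some $q>1$ and all large $R$, we also have $W(qR)>W(R)$. Thus $(R,qR]$
contains a sampling time, and $N_\mu(R)\ge c_\mu\log R$. This proves (i).
Part (ii) follows from (i) and Lemmas~\ref{lem:test} and~\ref{lem:tauber}.
\end{proof}

\subsection{Lower bounds without spectral assumptions}

The spectrum of $A$ may miss the open disk altogether, and then
Lemma~\ref{lem:test} says nothing. In the next proof we replace eigenvectors by
reproducing kernels whose late coefficients are suppressed by an outer
function. Coanalytic Toeplitz operators are used in a similar way to produce
smooth functions in model spaces; see \cite{DK}.

\begin{thm}\label{thm:power}
Let $A$ be a stable contraction such that $\Phi_A(qR)\ge2\Phi_A(R)$ for some
integer $q$ and all large $R$. If $\mu$ is an $\eps$-design for $A$ with
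$\eps<1/2$, then
\[
 \limsup_{R\to\infty}\frac{N_\mu(R)}{\Phi_A(R)}>0 .
\]
\end{thm}

\begin{proof}
In this proof, constants may depend on $A$. Put $\Omega=\Omega_{\delta_0}$ and
$\omega(t)=\Phi_A(t)/(\lfloor t\rfloor+1)$. The function $\omega$ is nonincreasing and
bounded by one. By Lemma~\ref{lem:sensor}, $\ell_\Omega(t)\le L\omega(t)$ for $t\ge2$.
Since $\Phi_A(qn)\le\Phi_A(n)+qn\gamma_n$, the hypothesis gives
$\gamma_n\ge c\,\omega(n)$. Hence $w_n\le L/\omega(n)$ by \eqref{eq:basic}.

Suppose that $N_\mu=o(\Phi_A)$. Then $W(R)\le LN_\mu(R)/\omega(R)=o(R)$, so
$\chi(\rho)\to0$. By Lemma~\ref{lem:test}, $\Theta$ is invertible in an annulus
$r_0<|\lambda|<1$.

\emph{Step 1. There is an outer function $F\in\mathcal U$ such that}
\begin{equation}\label{eq:leak}
 \|M_F^*(\Theta k_\lambda e)\|_\mu\le L\|e\|/\omega(t)
 \qquad(e\in Y_1,\ |\lambda|=1-1/t,\ t\ge2).
\end{equation}
If $\inf\omega>0$, the weights are bounded and we take $F=1$. Assume that
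$\omega(t)\to0$. For $n\ge2$, let $F_n$ be outer, with $F_n(0)>0$, and with modulus
$e^{-L_1}$ on $E_\Omega(n)$ and one elsewhere on $\T$. The arc $I_\lambda$ has
harmonic measure at least $c$ at $\lambda$. For a suitable absolute $L_1$, we
therefore have $|F_n|\le1/2$ at the points of $\Omega$ with $1-|\lambda|\le1/n$. At
its other points, $|\lambda|^n\le1/e$. Lemma~\ref{lem:calculus} now gives an
absolute integer $m$ such that
\[
 \|(z^nF_n)^m(A^*)\|\le1/2,\qquad\text{while}\qquad-\log F_n(0)\le L\omega(n).
\]
For $j\ge1$, let $n_j$ be the least integer $n\ge2$ with $\omega(n)\le2^{-j}$, and put
$N_j=mjn_j$. Since $\sum j2^{-j}<\infty$, the product $F=\prod_jF_{n_j}^{mj}$ is an
outer function. It satisfies $\|(z^{N_j}F)(A^*)\|\le2^{-j}$.

Let $g=\Theta k_\lambda e$ with $\|e\|=1$. Then $M_{b_\lambda}^*g\in K$, because
$M_\Theta^*M_{b_\lambda}^*g=M_{b_\lambda}^*(k_\lambda e)=0$. Thus
$g_j=Z^{*N_j}M_F^*g$ satisfies $\|M_{b_\lambda}^*g_j\|\le2^{-j}$. Applying
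\eqref{eq:split} to $g_j$, we obtain
\[
 \|Z^{*2N_j}M_F^*g\|=\|Z^{*N_j}g_j\|\le|\lambda|^{N_j}+2^{-j}.
\]
The minimality of $n_{j+1}$ and the monotonicity of $\Phi_A$ give
$\omega(n_{j+1})\ge c2^{-j}$ and $\omega(2N_{j+1})\ge c2^{-j}/j$. So $w_n\le Lj2^j$ for
$n<2N_{j+1}$. Splitting the coefficients at the indices $2N_j$, we find
\[
 \|M_F^*g\|_\mu^2\le L+L\sum_{j\ge1}j2^j\bigl(4^{-j}+|\lambda|^{2N_j}\bigr).
\]
If $n_j\ge t$, then $|\lambda|^{2N_j}\le e^{-2j}$, and these terms have bounded sum.
If $n_j<t$, then $2^j\le1/\omega(t)$, and these terms contribute at most
$L\omega(t)^{-2}$. This proves \eqref{eq:leak}.

\emph{Step 2. An estimate for $\Theta^{-1}$.}
Let $v\in Y_0$ be a unit vector and put $e=\Theta(\lambda)^*v$. Then
$P(k_\lambda v)=k_\lambda v-\Theta k_\lambda e$, so
\[
 x=\overline{F(\lambda)}\,k_\lambda v-M_F^*(\Theta k_\lambda e)\in K .
\]
By \eqref{eq:basic} and \eqref{eq:leak},
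\[
 2^{-1/2}\bigl(|F(\lambda)|-\|e\|\bigr)\le\|x\|_\mu
 \le|F(\lambda)|\,\chi(|\lambda|)^{1/2}+L\|e\|/\omega(t).
\]
Since $\chi(\rho)\to0$, it follows that $\|e\|\ge c|F(\lambda)|\omega(t)$ for large
$t$. That is,
\begin{equation}\label{eq:inverse}
 \|\Theta(\lambda)^{-1}\|\le\frac{L}{|F(\lambda)|\,\omega(t)},\qquad|\lambda|=1-1/t .
\end{equation}

\emph{Step 3. The function $\Theta^{-1}$ is bounded near $\T$.}
If $\inf\omega>0$, this is \eqref{eq:inverse}. Otherwise, consider
$h=\log^+(\delta_0\|\Theta^{-1}\|/3)$. It is continuous and subharmonic in the
annulus, and it vanishes outside $\Omega$ by \eqref{eq:resolvent}. With
$\rho=1-1/t$, the condition $\rho\zeta\in\Omega$ implies $\zeta\in E_\Omega(t)$. Hence
\[
 \int_\T h(\rho\zeta)\,d\zeta\le\int_{E_\Omega(t)}\log\frac1{|F(\rho\zeta)|}\,d\zeta
 +\ell_\Omega(t)\log\frac L{\omega(t)}\longrightarrow0 .
\]
Indeed, $\ell_\Omega(t)\le L\omega(t)\to0$, and $\log|F(\rho\,\cdot)|$ converges in $L^1$
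because $F$ is outer. Fix $r_1\in(r_0,1)$, and majorize $h$ on $r_1<|z|<\rho$ by the
harmonic function with the same boundary values. At a fixed point, the
contribution of the outer circle tends to zero as $\rho\uparrow1$. Thus
$h\le\max_{|z|=r_1}h$ on $r_1<|z|<1$.

By Step 3 and \eqref{eq:resolvent}, $\Omega_\delta$ is relatively compact in $\D$ for
small $\delta$. Then $\Psi_{\Omega_\delta}$ is bounded, and so is $\Phi_A$ by
Theorem~\ref{thm:main}(i). This contradicts the hypothesis, since $\Phi_A>0$.
\end{proof}

\begin{cor}\label{cor:dichotomy}
For every stable contraction $A$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $0<\eps<1$, there is an $\eps$-design for $A$ with $N_\mu(R)=o(R)$.
\item There is such a design for some $\eps<1/2$.
\item $\gamma_n\to0$.
\item The set $\bigcap_{t>0}E_{\Omega_{\delta_0}}(t)$ has measure zero.
\item $\|B(A)\|<1$ for some Blaschke product $B$.
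\end{enumerate}
\end{cor}

\begin{proof}
Conditions (iii) and (iv) say that $\Phi_A(R)=o(R)$ and
$\Psi_{\Omega_{\delta_0}}(R)=o(R)$, respectively. By Theorem~\ref{thm:main}, they are
equivalent and imply (i), which implies (ii). If (iii) fails, then
$\Phi_A(R)\asymp R$, and Theorem~\ref{thm:power} rules out (ii).
In (v) we may replace $A$ by $A^*$, by conjugating the coefficients of $B$.
Lemmas~\ref{lem:shadow} and~\ref{lem:calculus} show that (iv) implies (v).
If (v) holds, some power $\varphi$ of $B$ has $\|\varphi(A^*)\|\le1/2$. Then
$\Phi_A\le4\tau_\varphi=o(R)$ by Proposition~\ref{prop:transfer}.
\end{proof}

\begin{example}
Let $\Theta=\theta I$ with $\theta(z)=\exp\bigl(-\frac{1+z}{1-z}\bigr)$, where $I$ acts on
a space of finite or infinite dimension. Then $\sigma(A)=\{1\}$. By
\eqref{eq:resolvent}, $\Omega_\delta$ lies between two disks tangent to $\T$ at $1$.
Hence $\ell_{\Omega_\delta}(t)\asymp t^{-1/2}$ and $\Phi_A(R)\asymp\sqrt R$. This order
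is attained by Theorem~\ref{thm:main} and cannot be lowered by
Theorem~\ref{thm:power}. So the spectrum cannot replace $\Omega_\delta$ for
nonnormal operators.
\end{example}

\section{Normal operators}\label{sec:normal}

For normal operators, the rate is determined by the spectrum, and the lower
bound holds for mere admissibility on a single system. Let $E_A$ denote the
spectral measure of $A$. A normal operator is a stable contraction exactly when
$E_A(\mathbb C\setminus\D)=0$. Every normal operator in an observable system has
this property \cite[Lemma~2.1]{Wu}.

\begin{thm}\label{thm:normal}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\Omega\subset\D$ be a Borel set and let $0<\eps<1$. There is one design with
$N_\mu(R)\le L\eps^{-2}(1+\Psi_\Omega(R))$ that is an $\eps$-design for every normal
$A$ with $E_A(\mathbb C\setminus\Omega)=0$.
\item Let $A$ be a normal stable contraction with $\|A\|=1$, and put
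$\Omega=\sigma(A)\cap\D$. Then $1+\Phi_A\asymp1+\Psi_\Omega$. For every $\kappa>1$ there
is $C$ with $I\le S_C\le\kappa I$ such that every admissible design for $(A,C)$
satisfies
\[
 \limsup_{R\to\infty}\frac{N_\mu(R)}{\Psi_\Omega(R)}>0 .
\]
If $\Omega$ has bounded radial gaps, the lower limit is also positive.
\end{enumerate}
\end{thm}

\begin{proof}
Since reflection does not change $\Psi_\Omega$, we may assume that $\Omega$ carries
the spectral measure of $A^*$, and that $\Omega=\sigma(A^*)\cap\D$ in (ii). Then
$\|\varphi(A^*)\|\le\sup_\Omega|\varphi|$. Lemma~\ref{lem:shadow} and
Proposition~\ref{prop:transfer} give (i), together with $\Phi_A\le L\Psi_\Omega$ for
$R\ge1$. In (ii), the reverse estimate follows from Theorem~\ref{thm:main}(i),
because $\Omega\subset\Omega_{\delta_0}$. In the rest of the proof, constants may
depend on $A$, $C$ and $\mu$.

Let $(A,C)$ be observable, and let $\mu$ be admissible with upper bound $\beta$.
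Then $w_n\|CA^n\|^2\le\beta$. We claim that
\begin{equation}\label{eq:normaltest}
 c\le\chi(|\lambda|)\le L\qquad(\lambda\in\Omega).
\end{equation}
The argument is that of \cite[Lemma~4.4]{Wu}. Choose unit vectors $x_j$ whose
spectral supports for $A^*$ shrink to $\lambda$, with
$\langle S_Cx_j,x_j\rangle\to s\in[a,b]$. The identity $C^*C=S_C-A^*S_CA$ gives
$\|CA^nx_j\|^2\to s(1-|\lambda|^2)|\lambda|^{2n}$, and Fatou's lemma gives the upper
bound. As $\Omega$ accumulates on $\T$, this implies $\sum w_n\rho^{2n}<\infty$ for all
$\rho<1$. Dominated convergence then gives the lower bound.

To construct $C$, let $\Lambda\subset\Omega$ be a set for which
$\sum_\Lambda(1-|\lambda|)\delta_\lambda$ is a Carleson measure. Choose disjoint disks
about its points, of pseudohyperbolic radius at most $1/5$, and unit vectors
$x_\lambda$ in the corresponding spectral subspaces of $A^*$. The spectral measure
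$\nu$ of $f=\sum\sqrt{1-|\lambda|}\,x_\lambda$ is then a Carleson measure. Since
$\|p(A^*)f\|^2=\int|p|^2d\nu$ for polynomials $p$, the orbit $(A^{*n}f)$ is a Bessel
sequence, with a bound depending only on the Carleson norm; compare
\cite{Philipp}.

\emph{Case 1: $\ell_\Omega(t)\to0$.}
Let $\Lambda$ be the zero set of the Blaschke product $B$ in Lemma~\ref{lem:shadow}.
It is infinite, since $|B|\le1/2$ on $\Omega$. Put
$Cx=(C_0x,\eta\langle x,f\rangle)$, with $\eta>0$ so small that $S_C\le\kappa I$. Write
$q(n)=\int|z|^{2n}d\nu$ and $Q(R)=\sum_{n\le R}q(n)$. Then $w_nq(n)\le L$, and
\[
 Q(R)\ge c\sum_{\lambda\in\Lambda}\tau_{b_\lambda}(R)\ge c\,\tau_B(R)\ge c\,\Phi_A(R)
\]
by Lemma~\ref{lem:cost} and Proposition~\ref{prop:transfer}.

For $0<\rho<1$, put $q_\rho(n)=\int_{|z|\le\rho}|z|^{2n}d\nu$ and
\[
 k(\rho)=\sum_{n\ge0}q_\rho(n)=\int_{|z|\le\rho}\frac{d\nu}{1-|z|^2}.
\]
Then $k(\rho)\to\infty$ as $\rho\uparrow1$, and \eqref{eq:normaltest} gives
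$\sum w_nq_\rho(n)\ge c\,k(\rho)$. The sequence $\rho^{-2n}q_\rho(n)$ is nonincreasing,
while $\rho^{-2n}(q-q_\rho)(n)$ is nondecreasing. Hence $r_n=q_\rho(n)/q(n)\le1$
decreases to zero. Suppose that $N_\mu=o(Q)$. For each $\eta'>0$ we then have
$N_\mu\le\eta'Q+L_{\eta'}$ everywhere, and summation by parts gives
\[
 c\,k(\rho)\le\sum_nw_nq(n)r_n\le L\sum_{w_n>0}r_n
 \le L\bigl(\eta'k(\rho)+L_{\eta'}\bigr).
\]
For small $\eta'$, this is impossible as $\rho\uparrow1$. Thus
$\limsup N_\mu/Q>0$, as required.

\emph{Case 2: $\ell_\Omega(t)\ge\ell>0$ for all $t$.}
By the Vitali lemma, there are finite sets $\Lambda_i\subset\Omega$, each with disjoint
arcs of total length at least $\ell/6$, that lie in disjoint annuli tending to $\T$.
Their Carleson norms are uniformly bounded. Choose the disks so small that the
corresponding vectors $f_i$ lie in mutually orthogonal reducing subspaces. For small
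$\eta>0$, the operator $Cx=(C_0x,(\eta\langle x,f_i\rangle)_i)$ satisfies
$I\le S_C\le\kappa I$. For every $n$,
\[
 \|CA^n\|^2\ge\eta^2\limsup_{i\to\infty}\|A^{*n}f_i\|^2\ge\eta^2\ell/6 .
\]
So the weights are bounded, and $N_\mu(R)\ge cW(R)$. By \eqref{eq:normaltest},
$W(R)$ is not $o(R)$. Since $\Psi_\Omega(R)\le R$, the assertion follows.

Finally, if $\Omega$ has bounded radial gaps, then $W(R)\asymp R$ by
\eqref{eq:normaltest} and Lemma~\ref{lem:tauber}. In Case 2 this gives
$N_\mu(R)\ge cR$ for large $R$. In Case 1, summation by parts gives
$LN_\mu(R)\ge\sum_{n\le R}w_nq(n)\ge c\,Q(R)-L$.
\end{proof}

Let $\Omega$ be any Borel set that accumulates on $\T$. Applying (ii) to a diagonal
operator whose eigenvalues are dense in $\Omega$ shows that the order in (i) cannot
be improved to $o(\Psi_\Omega)$.

\begin{example}
Under the angular condition of \cite[Theorem~6.1]{Wu}, the shadow of the $j$th
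band has length $O(2^{-j})$. That band contributes $O(\min\{1,R2^{-j}\})$ to
$\Psi_\Omega(R)$, and we recover the bound by the number of nonempty bands. For the
operator in \cite[Proposition~6.5]{Wu}, we have $\ell_\Omega(t)\asymp1$, and the rate
is $R$.

Now let $\Omega$ consist of $\lceil2^j/j^2\rceil$ equally spaced points on each circle
$|z|=1-2^{-j}$, $j\ge1$. For every arc $J$, the arcs $I_\lambda$ centered in $J$ and
no longer than $J$ have total length at most $L|J|$. The Vitali argument therefore
gives \eqref{eq:packing}, and $\ell_\Omega(2^j)\asymp\sum_{i\ge j}i^{-2}\asymp1/j$. The
optimal rate is $R/\log R$, whereas the covering numbers of the bands with
$2^j\le R$ add up to only about $R/(\log R)^2$. The same two orders occur in the
single orbit lower bound of \cite{KW}. The shadow explains the difference: modes
that have barely decayed by time $R$ also limit the weight a single observation
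can carry.
\end{example}

\section{A remaining question}\label{sec:question}

The upper bound in Theorem~\ref{thm:main}, the optimality statement in
Theorem~\ref{thm:mass}(i), and Corollary~\ref{cor:dichotomy} hold for all stable
contractions. Without the mass condition, we have excluded $N_\mu=o(\Phi_A)$ only
under one of three hypotheses: normality, bounded radial gaps, or the growth
condition of Theorem~\ref{thm:power}. We do not know whether a nonnormal operator
satisfying none of them can have an $\eps$-design with $\eps<1/2$ and
$N_\mu=o(\Phi_A)$. By the proof of Theorem~\ref{thm:mass}, such a design would have
to satisfy $\liminf_{R\to\infty}\mu([0,R])/R=0$.

\end{document}
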